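\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\diam}{\mathsf{diam}}
\newcommand{\e}{\varepsilon}
\newcommand{\dimcg}{\overline{\mathrm{dim}}_{\mathsf{cg}}}
\newcommand{\dimsp}{\overline{\mathrm{dim}}_{\mathsf{sp}}}
\newcommand{\heading}[1]{\medskip\noindent{\bf #1.}}

\begin{document}

\title{Greedy uniformizing metrics \\ on distributional limits of sphere packings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(G,\rho)$ be a distributional limit of finite graphs that are sphere-packed
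in $\R^d$ or, more generally, uniformly quasi-packed in an Ahlfors $d$-regular
space, where $d \geq 2$. Lee proved that $(G,\rho)$ carries a unimodular conformal
metric of unit volume in which balls of radius $R$ have $O(R^d (\log R)^2)$
vertices. We give a short, self-contained proof. One repeatedly deletes a set of
$k$ vertices of least diameter, rescales the ambient metric near each deleted set
so that the set has unit size, and takes the maximum of the resulting weights.

The same sets yield a direct proof that the spectral dimension is at most $d$ when
the degrees are bounded, as well as a Weyl-type eigenvalue bound with no
logarithmic correction.
\end{abstract}

\tableofcontents

\section{Introduction}

Benjamini and Schramm \cite{BS01} used circle packings to show that distributional
limits of finite planar graphs of bounded degree are recurrent. Benjamini and
Curien \cite{BC11} extended their method to graphs that are {\em sphere-packed in
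$\R^d$}, meaning tangency graphs of balls with disjoint interiors. They proved
that the limits are $d$-parabolic when tangent balls have comparable radii.

Lee \cite{Lee18} then found a structural theorem that needs no hypothesis on radii
or degrees. The vertices of a sphere-packed graph can be reweighted, at unit
average cost, so that the number of vertices in a ball grows as it does in
dimension $d$. By the results of \cite{Lee21}, such weights control the random
walk. Our purpose is to give a simple proof of Lee's theorem in its full
generality. We begin with his setting.

\heading{Quasi-packings}
Let $(X,\dist)$ be a metric space with closed balls $B(x,r)$ and a Borel measure
$\mu$. It is {\em $(c_1,c_2,d)$-regular}, or {\em Ahlfors $d$-regular}, if
\[
   c_1 r^d \leq \mu(B(x,r)) \leq c_2 r^d
   \qquad \forall x \in X,\ 0 \leq r \leq \diam(X)\,.
\]
Here $c_1,c_2,d>0$. The upper bound then holds for every $r \geq 0$.
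A Borel set $S$ is a {\em $\tau$-quasi-ball} if
$B(y,s) \subseteq S \subseteq B(y,\tau s)$ for some $y \in X$ and $s>0$.
Given $\tau,M \geq 1$, a graph $G$ is {\em $(\tau,M)$-quasi-packed in $X$} if each
vertex $v$ can be assigned a $\tau$-quasi-ball $S_v$, of diameter $\delta_v$,
subject to two conditions.
\begin{enumerate}
\item {\bf Quasi-tangency:}
   \begin{equation}\label{eq:tangency}
      \dist(S_u,S_v) \leq \tau \min\{\delta_u,\delta_v\}
      \qquad \forall \{u,v\} \in E(G)\,.
   \end{equation}
\item {\bf Quasi-multiplicity:}
   \begin{equation}\label{eq:mult}
      \#\{ v : S_v \cap B(x,r) \neq \emptyset,\ \delta_v \geq \tau r\} \leq M
      \qquad \forall x \in X,\ r \geq 0\,.
   \end{equation}
\end{enumerate}
For example, a sphere packing in $\R^d$ is a $(1,4^d)$-quasi-packing, because a
ball of diameter at least $r$ that meets $B(x,r)$ contains a ball of diameter $r$
lying in $B(x,2r)$.

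Fix a $(c_1,c_2,d)$-regular space $X$ and numbers $\tau,M \geq 1$. From now on,
``quasi-packed'' means $(\tau,M)$-quasi-packed in $X$, and we write
\[
   d_* := \max(d,2)\,, \qquad K := M + M\,\frac{c_2}{c_1}\,(24\tau^3)^d\,.
\]

\subsection{Conformal metrics and their growth}

A {\em conformal metric} on a graph $G$ is a function $\omega : V(G) \to [0,\infty)$.
It gives the edge $\{u,v\}$ length $\frac12(\omega(u)+\omega(v))$. We write
$B_\omega(x,R)$ and $\diam_\omega$ for closed balls and diameters in the resulting
shortest-path distance. On a unimodular random graph $(G,\rho)$, the function
$\omega$ may be random, and the triple $(G,\omega,\rho)$ is required to be
unimodular (see Section~\ref{sec:prelim}). The metric is {\em $L^q$-normalized} if
$\E[\omega(\rho)^q]=1$. The {\em upper conformal growth exponent} is
\[
   \dimcg(G,\rho) := \inf_\omega \limsup_{R \to \infty}
   \frac{\log \|\# B_\omega(\rho,R)\|_{L^\infty}}{\log R}\,,
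\]
where $\omega$ ranges over $L^2$-normalized metrics.

\begin{theorem}\label{thm:main}
Let $(G,\rho)$ be a distributional limit of finite quasi-packed graphs, and let
$q \geq d$.
\begin{enumerate}
\item[(i)] For every $R \geq 1$, there is an $L^q$-normalized conformal metric
   $\omega$ such that almost surely,
   \[
      |B_\omega(x,R)| \leq K (9R)^q \qquad \forall x \in V(G)\,.
   \]
\item[(ii)] There is a single $L^q$-normalized conformal metric $\omega$ such that
   almost surely,
   \[
      |B_\omega(x,R)| \leq 2K (18R)^q (\log_2 2R)^2
      \qquad \forall x \in V(G),\ R \geq 1\,.
   \]
\end{enumerate}
In particular, $\dimcg(G,\rho) \leq d_*$. If $G$ is a fixed finite quasi-packed
graph and $\rho$ is uniform, then the metrics can be taken to be deterministic.
\end{theorem}

Part (ii) with $q=d$ is the main theorem of \cite{Lee18} (Theorem 1.4 there, and
Theorem 1.3 for finite graphs). Part (i) with $q=d_*$ is its stronger ``gauged''
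form \cite[Thms.~1.8 and 3.1]{Lee18}. We take $R \geq 1$ and write $\log 2R$ only
because a ball always contains its center.

\heading{The method and earlier work}
The difficulty is that the sizes of the sets $S_v$ may range over arbitrarily many
scales. Lee handles this with the adjacent systems of dyadic cubes from
\cite{HK12}. He assigns a level to each cube, counts the cubes of each level by
the flow argument of \cite[Lem.~2.3]{BS01}, and gives each cube a weight depending
on its level. The length of a path is then collected along a nested chain of
cubes, using a concavity estimate.

We use no cubes, levels, or form of the Benjamini--Schramm lemma. To spread out
every set of $k$ vertices, we choose at most $|V|/k$ balls greedily and spend the
same amount on each. Every set of $k$ vertices is spread out by a single one of
these balls. The weights lie in $[0,1]$, so the passage to the limit requires only
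compactness.

The ingredients have precedents. The greedy procedure is a variant of the
{\em quorum clustering} of Carmi, Dolev, Har-Peled, Katz, and Segal \cite{CDHKS05}.
The device of looking at the first cluster that meets a given set appears in the
work of Har-Peled and Kumar on proximity search \cite[\S 3]{HK14}. Har-Peled
\cite{Har11} combined one smallest ball with a volume estimate to reprove the
separator theorem of \cite{MTTV97}. The truncated weight that we attach to a ball
is essentially the one Lee attaches to a cube. We also follow Lee in reducing the
theorem to the spreading of $k$-element sets (see also \cite{KLPT11}), and in
combining different radii with summable coefficients. What we add is the
observation that quorum clustering can replace the whole multi-scale analysis.

\subsection{The spectral dimension and a Weyl bound}

Theorem~\ref{thm:main} supplies the metrics used in the applications of
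\cite{Lee18}, which rest on further results from \cite{Lee21}. Two of those
applications can also be derived directly from the greedy construction. Let
$p_T(x,y)$ denote the $T$-step transition probabilities of simple random walk on
$G$, and put
\[
   \dimsp(G) := \limsup_{T \to \infty} \frac{-2 \log p_{2T}(x,x)}{\log T}\,,
\]
which is the same for every vertex $x$.

\begin{theorem}\label{thm:walk}
Let $(G,\rho)$ be a distributional limit of finite quasi-packed graphs with degrees
at most $D$. There is a constant $C=C(c_1,c_2,d,\tau,M,D)$ such that
\begin{equation}\label{eq:walk}
   \Pr\left[p_{2T}(\rho,\rho) < \e\, T^{-d_*/2}\right] \leq C \e^{2/d_*}
   \qquad \forall T \geq 1,\ \e>0\,.
\end{equation}
Almost surely $\dimsp(G) \leq d_*$, and if $d \leq 2$, then $G$ is almost surely
recurrent.
\end{theorem}

For $d \geq 2$, the last sentence is \cite[Thm.~1.1]{Lee18}.
Next let $G$ have $n$ vertices and transition operator $P$. Write
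$0=\lambda_0 \leq \cdots \leq \lambda_{n-1}$ for the eigenvalues of $I-P$, and
$\Delta_G(j)$ for the sum of the $j$ largest degrees.

\begin{theorem}\label{thm:weyl}
There is a constant $C=C(c_1,c_2,d,\tau,M)$ such that every quasi-packed graph $G$
on $n$ vertices satisfies
\[
   \lambda_j \leq C\, \frac{\Delta_G(j)}{j} \left(\frac{j}{n}\right)^{2/d_*},
   \qquad j=1,\ldots,n-1\,.
\]
\end{theorem}

For $d \geq 2$, this is the eigenvalue bound of \cite[\S 3.4]{Lee18} without its
factor $(\log \frac{n}{j})^2$; compare the question in \cite[Rem.~1.11]{Lee18}.
Its continuous model is Korevaar's theorem \cite{Kor93}, and the planar case
appears in \cite{KLPT11,Lee21}. Benjamini \cite{Ben26} has recently given another
route to recurrence and to higher eigenvalue bounds for planar graphs, starting
from estimates on the spectral gap.

\begin{remark}
In these two theorems, $d_*$ cannot be replaced by $d$ when $d=1$. The gaps of the
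middle-thirds Cantor set give a uniform quasi-packing of the complete binary trees
in $\R$. These trees have $\lambda_1$ of order $1/n$, and their limit, the canopy
tree, has spectral dimension two.
\end{remark}

\subsection{Preliminaries}\label{sec:prelim}

Graphs are simple, connected, and locally finite. They have at least two vertices
whenever a random walk is involved. We assume that $X$ is not a single point,
since in that case \eqref{eq:mult} gives $|V(G)| \leq M$ and the theorems are
trivial.

We use the standard language of local convergence \cite{BS01,AL07}. Consider
rooted graphs, up to isomorphism, whose vertices carry marks from a complete
separable metric space. Two of them are close if, for a large $r$, some rooted
isomorphism between the $r$-neighborhoods of their roots changes each mark by at
most $1/r$. This defines a Polish space. A random element $(G,\rho)$ of it is
{\em unimodular} if it obeys the {\em Mass-Transport Principle}:
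\[
   \E \sum_{x \in V(G)} F(G,\rho,x) = \E \sum_{x \in V(G)} F(G,x,\rho)
\]
for every nonnegative Borel function $F$ of doubly-rooted marked graphs. A finite
marked graph with a uniform root is unimodular, and unimodularity is preserved by
weak limits \cite[\S 2]{AL07}. A {\em distributional limit} of finite, possibly
random, graphs $G_n$ is a weak limit of $(G_n,\rho_n)$, where $\rho_n$ is a uniform
vertex of $G_n$.

\section{Conformal metrics on quasi-packed graphs}\label{sec:main}

Theorem~\ref{thm:main} will follow from a statement about finite graphs.

\begin{theorem}\label{thm:spread}
Let $G=(V,E)$ be a finite quasi-packed graph. For every integer $k \geq 2$, there
is a weight $g_k : V \to [0,1]$ such that
\[
   \frac{1}{|V|} \sum_{v \in V} g_k(v)^d \leq \frac{K}{k}\,,
\]
and such that every set $U$ of $k$ vertices has $\diam_{g_k}(U) \geq 1/4$.
\end{theorem}

Each $S_v$ has positive measure and points have measure zero, so we can choose
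distinct points, one from each $S_v$. We name each point after its vertex, so that
$v \in S_v$ and $V \subseteq X$. Without a subscript, $\dist$ and $\diam$ refer to
the metric of $X$.

\subsection{The weight of one ball}

For $x \in X$ and $r>0$, define $w = w_{x,r} : V \to [0,1]$ by
\[
   w(v) := \begin{cases}
      \min\{1,\, 2\tau\delta_v/r\} & \text{if } S_v \cap B(x,3r) \neq \emptyset\,,\\
      0 & \text{otherwise.}
   \end{cases}
\]

\begin{lemma}\label{lem:ball}
We have $\sum_{v \in V} w(v)^d \leq K$. Moreover, every edge $\{u,v\}$ with
$u \in B(x,2r)$ satisfies
\begin{equation}\label{eq:edge}
   w(u)+w(v) \geq \min\{1,\, \dist(u,v)/r\}\,.
\end{equation}
\end{lemma}

\begin{proof}
Consider the sets $S_v$ that meet $B(x,3r)$. By \eqref{eq:mult}, those with
$\delta_v \geq 3\tau r$ contribute at most $M$ to the sum. The others lie in
$B(x,6\tau r)$, and they cover no point more than $M$ times, by \eqref{eq:mult}
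with radius $0$. Their measures therefore add up to at most $Mc_2(6\tau r)^d$.
Being a $\tau$-quasi-ball, $S_v$ contains a ball of radius $\delta_v/(2\tau)$, so
$w(v)^d \leq (4\tau^2/r)^d \mu(S_v)/c_1$. Hence these sets contribute at most
$M(c_2/c_1)(24\tau^3)^d$.

In proving \eqref{eq:edge}, we may assume that $w(u),w(v)<1$. By
\eqref{eq:tangency},
\[
   \dist(u,S_v) \leq \delta_u + \tau\delta_u \leq 2\tau\delta_u = r\,w(u) < r\,.
\]
Thus $S_v$ also meets $B(x,3r)$, which gives $\delta_v \leq r\,w(v)$. It follows
that $\dist(u,v) \leq \dist(u,S_v)+\delta_v \leq r\,(w(u)+w(v))$.
\end{proof}

\subsection{Greedy uniformization}\label{sec:greedy}

We now prove Theorem~\ref{thm:spread}.

\heading{Construction of the weight}
Put $m := \lfloor |V|/k \rfloor$ and $V_1 := V$. For $i=1,\ldots,m$, let $A_i$ be a
$k$-element subset of $V_i$ of least diameter, and set $V_{i+1} := V_i \setminus A_i$.
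Write $r_i := \diam(A_i)>0$, pick any $x_i \in A_i$, and define
\[
   w_i := w_{x_i,r_i}\,, \qquad g_k := \max\{0,w_1,\ldots,w_m\}\,.
\]
Lemma~\ref{lem:ball} gives $\sum_v g_k(v)^d \leq mK \leq K|V|/k$.

\heading{The diameter bound}
Let $U \subseteq V$ have $k$ elements. Since $|V_{m+1}|<k$, there is a first index
$i$ for which $A_i$ contains some $u \in U$. Then $U \subseteq V_i$, so $U$ was a
candidate for $A_i$, and therefore $\diam(U) \geq r_i$. In particular, some
$u' \in U$ has $\dist(u,u') \geq r_i/2$.

Take any path $u=v_0,v_1,\ldots$ from $u$ to $u'$ in $G$, and let $v_t$ be its
first vertex with $\dist(u,v_t) \geq r_i/2$. The vertices $v_0,\ldots,v_{t-1}$ lie
in $B(x_i,2r_i)$. By \eqref{eq:edge} and the triangle inequality, the $g_k$-length
of the path is at least
\[
   \frac12 \sum_{s<t} \big(w_i(v_s)+w_i(v_{s+1})\big)
   \geq \frac12 \sum_{s<t} \min\left\{1, \frac{\dist(v_s,v_{s+1})}{r_i}\right\}
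   \geq \frac12 \min\left\{1, \frac{\dist(u,v_t)}{r_i}\right\} \geq \frac14\,.
\]
Hence $\diam_{g_k}(U) \geq 1/4$. \qed

\subsection{Distributional limits and the growth of balls}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that $(G,\rho)$ carries jointly unimodular weights
$g_2,g_3,\ldots : V(G) \to [0,1]$ such that, for every $k$,
\begin{equation}\label{eq:limit}
   \E[g_k(\rho)^q] \leq \frac{K}{k}\,, \qquad \text{and almost surely }\
   \diam_{g_k}(U) \geq \frac14\ \text{ whenever } |U|=k\,.
\end{equation}
For a finite quasi-packed graph with a uniform root, this is
Theorem~\ref{thm:spread}, since $g_k^q \leq g_k^d$.

If $(G,\rho)$ is the limit of the graphs $G_n$, mark each vertex $v$ of $G_n$ with
the point $(g_k(v))_{k \geq 2}$ of the compact space $[0,1]^{\{2,3,\ldots\}}$. The
laws of the unmarked rooted graphs converge, so they are tight. By a diagonal
argument, the markings of a compact set of rooted graphs form a compact set. Thus
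the marked laws are tight too, and by Prokhorov's theorem a subsequence converges
to a unimodular marking of $(G,\rho)$. The first condition in \eqref{eq:limit}
passes to the limit because $g_k(\rho)^q$ is bounded and continuous. A failure of
the second is witnessed by finitely many finite paths of length strictly less than
$1/4$. It is therefore an open event, and it has probability zero in the limit by
the portmanteau theorem. This proves \eqref{eq:limit}.

If $\omega \geq 9R\,g_k$ pointwise, then $B_\omega(x,R)$ has $g_k$-diameter at most
$2/9<1/4$. So, almost surely,
\begin{equation}\label{eq:dominate}
   \omega \geq 9R\,g_k \quad\Longrightarrow\quad
   |B_\omega(x,R)| \leq k-1 \quad \forall x \in V(G)\,.
\end{equation}
It suffices to construct metrics with $\E[\omega(\rho)^q] \leq 1$. Indeed,
replacing $\omega$ by $(\omega^q+1-\E[\omega(\rho)^q])^{1/q}$ normalizes it and can
only shrink its balls.

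For (i), take $k := \lceil K(9R)^q \rceil$ and $\omega := 9R\,g_k$. For (ii), take
\[
   k_j := \left\lceil 2j^2 K (9 \cdot 2^j)^q \right\rceil, \qquad
   \omega := \sup_{j \geq 1}\ 9 \cdot 2^j g_{k_j}\,.
\]
Then $\E[\omega(\rho)^q] \leq \sum_{j \geq 1} 1/(2j^2) < 1$. The Mass-Transport
Principle with $F(G,x,y)=\mathbf{1}\{\omega(x)=\infty\}$ shows that $\omega$ is
almost surely finite at every vertex. Given $R \geq 1$, choose $j \geq 1$ with
$R < 2^j \leq 2R$. By \eqref{eq:dominate},
\[
   |B_\omega(x,R)| \leq k_j-1 \leq 2K(18R)^q (\log_2 2R)^2\,.
\]

Finally, when $q=d_*$, Jensen's inequality gives $\E[\omega(\rho)^2] \leq 1$.
Normalizing $\omega$ in $L^2$ as above yields $\dimcg(G,\rho) \leq d_*$.
\end{proof}

\section{Spectral bounds}

The proof of the main theorem is complete, and we turn to
Theorems~\ref{thm:walk} and~\ref{thm:weyl}. Write $A \lesssim B$ if $A \leq CB$ for
a constant $C$ depending only on $c_1,c_2,d,\tau,M$, and put $L := 13^d c_2/c_1$.

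\subsection{A partition of unity}

We convert the greedy sets into functions of small support whose squares sum to
one, as in the IMS localization method (see \cite{Sim83}). Let $E_D$ denote the set
of edges whose endpoints both have degree at most $D$.

\begin{lemma}\label{lem:unity}
Let $G=(V,E)$ be a quasi-packed graph on $n$ vertices, and let $k \geq 2$ be an
integer. There is a map $\psi$ from $V$ to the unit sphere of a Euclidean space
such that
\begin{align}
   \Big\|\sum_{v \in V} h(v)\psi(v)\Big\|^2 &\leq Lk \sum_{v \in V} h(v)^2
      && \forall h : V \to \R\,, \label{eq:frame}\\
   \sum_{\{u,v\} \in E_D} \|\psi(u)-\psi(v)\|^2 &\lesssim D\,n\,k^{-2/d_*}
      && \forall D \geq 1\,. \label{eq:energy}
\end{align}
\end{lemma}

\begin{proof}
Keep the notation of Section~\ref{sec:greedy}. Let $W_i := V_i \cap B(x_i,2r_i)$ for
$i \leq m$, so that $A_i \subseteq W_i$, and let $W_{m+1} := V_{m+1}$. We claim that
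$|W_i| \leq Lk$. This is clear for $i=m+1$. For $i \leq m$, take a maximal
$Z \subseteq W_i$ whose pairwise distances exceed $r_i/3$. The balls of radius
$r_i/6$ centered in $Z$ are disjoint subsets of $B(x_i,13r_i/6)$, so $|Z| \leq L$.
The balls of radius $r_i/3$ centered in $Z$ cover $W_i$, and each contains fewer
than $k$ points of $V_i$ by the minimality of $r_i$. The claim follows.

For $i \leq m$, define the angles
$\theta_i(v) := \frac{\pi}{2}\max\{0,\,1-\dist(v,A_i)/r_i\}$. Let
$\psi(v) \in \R^{m+1}$ be the unit vector with these spherical coordinates:
\[
   \psi_i := \sin\theta_i \prod_{j<i} \cos\theta_j \quad (i \leq m)\,, \qquad
   \psi_{m+1} := \prod_{j \leq m} \cos\theta_j\,.
\]
Suppose that $v \notin W_i$. Then either $v \notin B(x_i,2r_i)$, and
$\theta_i(v)=0$, or $v \in A_j$ for some $j<i$, and $\cos\theta_j(v)=0$. In both
cases $\psi_i(v)=0$. So each $\psi_i$ is supported on at most $Lk$ vertices, and
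Cauchy--Schwarz in each coordinate gives \eqref{eq:frame}.

The same two cases show that $\psi(v)$ is unchanged if any of the angles
$\theta_i(v)$ with $v \notin W_i$ are reset to zero. Given an edge $\{u,v\}$, reset
$\theta_i(u)$ and $\theta_i(v)$ whenever $W_i$ contains neither endpoint. The map
from angles to the sphere is $1$-Lipschitz, since its partial derivatives are
orthogonal and have length at most one. By \eqref{eq:edge},
\begin{equation}\label{eq:lip}
   \|\psi(u)-\psi(v)\|^2
   \leq \sum_{i} |\theta_i(u)-\theta_i(v)|^2
   \leq \frac{\pi^2}{4} \sum_{i} \big(w_i(u)+w_i(v)\big)^2\,,
\end{equation}
where both sums run over those $i \leq m$ for which $W_i$ meets $\{u,v\}$.

Let $F_i$ be the set of edges in $E_D$ that meet $W_i$. Then $|F_i| \leq DLk$, and
each vertex belongs to at most $D$ edges of $F_i$. Since
$\sum_v w_i(v)^{d_*} \leq K$, H\"older's inequality gives
\[
   \sum_{\{u,v\} \in F_i} \big(w_i(u)+w_i(v)\big)^2
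   \leq (DLk)^{1-2/d_*} \big(2^{d_*}DK\big)^{2/d_*} \lesssim D\,k^{1-2/d_*}\,.
\]
Summing over $i \leq m \leq n/k$ and using \eqref{eq:lip} yields \eqref{eq:energy}.
\end{proof}

\subsection{Return probabilities}

\begin{proof}[Proof of Theorem~\ref{thm:walk}]
The event in \eqref{eq:walk} depends only on the $(T+1)$-neighborhood of the root.
It therefore suffices to prove \eqref{eq:walk} for a quasi-packed graph on $n$
vertices with degrees at most $D$ and a uniform root. We may assume that
$\e \leq 1/(8DL)$, so that $k := \lfloor T^{d_*/2}/(4DL\e) \rfloor \geq 2$. Take
$\psi$ from Lemma~\ref{lem:unity}, and set
\[
   a(x) := \sum_{y \in V} p_T(x,y)\, \langle \psi(x),\psi(y) \rangle \leq 1\,.
\]
The operator $P$ is self-adjoint for the degree-weighted inner product, and
$1-z^T \leq T(1-z)$ on $[-1,1]$. Hence $I-P^T \leq T(I-P)$ as quadratic forms.
(This is the Markov type inequality of Ball \cite{Bal92}.) Applying it to each
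coordinate of $\psi$ gives
\[
   \sum_{x \in V} \deg(x)\,(1-a(x))
   \leq T \sum_{\{u,v\} \in E} \|\psi(u)-\psi(v)\|^2 \lesssim TDn\,k^{-2/d_*}\,.
\]
By Markov's inequality, $\Pr[a(\rho)<1/2] \lesssim TDk^{-2/d_*} \lesssim D(D\e)^{2/d_*}$.
On the other hand, \eqref{eq:frame} and the inequality $p_T(x,y) \leq D\,p_T(y,x)$
show that
\[
   a(x)^2 \leq Lk \sum_{y \in V} p_T(x,y)^2 \leq DLk\; p_{2T}(x,x)\,.
\]
So $a(x) \geq 1/2$ implies $p_{2T}(x,x) \geq 1/(4DLk) \geq \e\,T^{-d_*/2}$, and
\eqref{eq:walk} follows.

Now return to the limit $(G,\rho)$. Apply \eqref{eq:walk} with $T=2^j$ and
$\e=j^{-d_*}$. By Borel--Cantelli, almost surely
$p_{2T}(\rho,\rho) \geq j^{-d_*}T^{-d_*/2}$ for all large $j$. Since
$p_{2T}(\rho,\rho)$ is nonincreasing in $T$, this gives $\dimsp(G) \leq d_*$.

Finally, let $d \leq 2$. If $G$ is transient with positive probability, then for
some finite $N$ the event $\mathcal{A} := \{\sum_T p_{2T}(\rho,\rho) \leq N\}$ has
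probability $2\eta>0$. Taking $\e=\eta/C$ in \eqref{eq:walk} gives
$\E[p_{2T}(\rho,\rho)\mathbf{1}_{\mathcal{A}}] \geq \eta^2/(CT)$ for every
$T \geq 1$. The sum of these expectations over $T$ is then infinite, although it is
at most $N$. This is a contradiction.
\end{proof}

\subsection{Eigenvalues of the Laplacian}

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
Since $\lambda_j \leq 2$, we may assume that $j \leq n/(4L)$. Take $\psi$ from
Lemma~\ref{lem:unity} with $k := \lfloor n/(2Lj) \rfloor \geq 2$, and let
$D := \Delta_G(j)/j$. A vertex of degree greater than $D$ is among the $j$ vertices
of largest degree, so $|E \setminus E_D| \leq jD$. By \eqref{eq:energy},
\[
   \mathcal{E} := \sum_{\{u,v\} \in E} \|\psi(u)-\psi(v)\|^2
   \lesssim jD + Dn\,k^{-2/d_*} \lesssim Dn\,(j/n)^{2/d_*}\,.
\]
Let $h_0,\ldots,h_{n-1}$ be an orthonormal eigenbasis of the combinatorial
Laplacian of $G$, with eigenvalues $0=\nu_0 \leq \cdots \leq \nu_{n-1}$. The numbers
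$b_l := \|\sum_v h_l(v)\psi(v)\|^2$ sum to $n$ by Parseval's identity, and each is at
most $Lk$ by \eqref{eq:frame}. Therefore
\[
   \mathcal{E} = \sum_{l=0}^{n-1} \nu_l b_l \geq \nu_j\,(n-jLk) \geq \nu_j\, n/2\,.
\]
All degrees are at least one, so the min-max principle gives
$\lambda_j \leq \nu_j \lesssim D\,(j/n)^{2/d_*}$.
\end{proof}

\end{document}
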